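\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\def\CC{\mathbf{C}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\HH{\mathbf{H}}
\def\EE{\mathbf{E}}
\def\dR{\mathrm{dR}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Flat frames and the higher Ramanujan foliation]{Flat frames and the
Zariski-density of leaves of the higher Ramanujan foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14K10, 37F75, 11J81}
\keywords{Moduli of abelian varieties; Gauss-Manin connection; monodromy;
functional transcendence}

\begin{document}

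\begin{abstract}
Fonseca proved that all leaves of the higher Ramanujan foliation are
Zariski-dense in the moduli space of principally polarized abelian varieties
with a symplectic-Hodge basis. We give a short proof, in both the Siegel and
the Hilbert-Blumenthal cases. Once the holomorphic half of the basis is
discarded, the leaves become pieces of constant sections of a flat vector
bundle. The theorem then follows from the identity theorem and an elementary
property of symplectic transvections.

The same description gives quick proofs of Fonseca's theorems on the analytic
solution generalizing $(E_2,E_4,E_6)$ and on the relation between its values
and periods.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

With $\theta=q\frac{d}{dq}$, the normalized Eisenstein series of weights $2$,
$4$ and $6$ solve Ramanujan's system
\[
\theta E_2=\frac{E_2^2-E_4}{12},\qquad
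\theta E_4=\frac{E_2E_4-E_6}{3},\qquad
\theta E_6=\frac{E_2E_6-E_4^2}{2}.
\]
In 1996, Nesterenko \cite{Nes} showed that at least three of the numbers $q$,
$E_2(q)$, $E_4(q)$, $E_6(q)$ are algebraically independent when $0<|q|<1$. His
proof needs a zero estimate, which in turn depends on knowing the algebraic
subvarieties that the system leaves invariant.

Movasati \cite{Mov} interpreted Ramanujan's system as a vector field on a
moduli space of elliptic curves with a frame of their de Rham cohomology.
Fonseca \cite{Fon} extended this construction to abelian varieties of any
dimension, and proved that the resulting foliation has no proper invariant
subvariety. The purpose of this note is to simplify the proof of that theorem.

\subsection{The higher Ramanujan foliation; Siegel case}\label{ss:setting}

Let $(X,\lambda)$ be a principally polarized abelian variety of dimension
$g\ge1$ in characteristic zero. The polarization gives $H^1_{\dR}(X)$ a
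symplectic form $\langle\ ,\ \rangle$, for which the Hodge subspace $F^1$ is
Lagrangian. A \emph{symplectic-Hodge basis} is a basis
$(\omega,\eta)=(\omega_1,\dots,\omega_g,\eta_1,\dots,\eta_g)$ of
$H^1_{\dR}(X)$ with
\[
\omega_k\in F^1,\qquad \langle\eta_k,\eta_l\rangle=0,\qquad
\langle\omega_k,\eta_l\rangle=\delta_{kl}.
\]
Let $B_g$ be the fine moduli space of the triples $(X,\lambda,(\omega,\eta))$,
a smooth variety over $\QQ$, and let $\nabla$ be the Gauss-Manin connection of
its universal family. The tangent vectors $v$ such that
\begin{equation}\label{eq:foliation}
\nabla_v\eta_1=\dots=\nabla_v\eta_g=0
\end{equation}
define the \emph{higher Ramanujan foliation} on $B_g(\CC)$. Its tangent bundle
has a basis $(v_{kl})_{k\le l}$, the \emph{higher Ramanujan vector fields},
normalized by $\nabla_{v_{kl}}\omega=\eta\,\EE^{kl}$. These objects are
constructed in \cite[Paragraph 1.2]{Fon}. They are needed to state the
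results, and they are all that we take from that paper.

\begin{theorem}[Fonseca {\cite[Theorem 1.9]{Fon}}; see Paragraph
\ref{ss:siegel}]\label{thm:main}
If a closed subvariety $Y$ of $B_{g,\CC}$ contains a leaf of the higher
Ramanujan foliation, then $Y=B_{g,\CC}$.
\end{theorem}

The idea is to forget $\omega$, which is determined by $\eta$ and does not
occur in \eqref{eq:foliation}. Up to a level structure, $B_{g,\CC}$ then lies
in the vector bundle $(H^1_{\dR})^{\oplus g}$, and a leaf is locally a constant
section of this bundle. The frame $\omega$ has poles where $\eta$ ceases to be
transverse to $F^1$, but the constant section does not. It extends to the whole
Siegel half-space, and monodromy acts on it linearly.

The Hilbert-Blumenthal analog of Theorem \ref{thm:main}, stated in \cite{Fon}
with its proof omitted, is proved in Paragraph \ref{ss:hb}.

\subsection{The analytic solution and periods of abelian varieties}

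Section \ref{sec:periods} treats the other two main analytic results of
\cite{Fon} in the Siegel case. One constant section gives the solution
$\varphi_g$ that generalizes $(E_2,E_4,E_6)$ (Theorem \ref{thm:solution}), and
the values of $\varphi_g$ determine fields of periods up to finite extensions
(Theorem \ref{thm:periods}). We do not reprove the integral results of
\cite{Fon}, namely representability over $\ZZ[1/2]$ and the passage from
$\varphi_g$ to a formal solution over $\ZZ$.

\subsection{Scholia}

\subsubsection{}
The proof of Theorem \ref{thm:main} in \cite{Fon} first embeds $B_g(\CC)$ in
$\Sp_{2g}(\ZZ)\backslash\Sp_{2g}(\CC)$ and identifies the $v_{kl}$ with
invariant vector fields. It then parametrizes each leaf by a twist of
$\varphi_g$, whose domain has to be shown connected. The points of the leaf
above a given abelian variety are computed by a cocycle with values in the
Siegel parabolic subgroup, and this cocycle is shown to be dominant. The
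conclusion comes from a fibration lemma and the Zariski-density of
$\Sp_{2g}(\ZZ)$.\footnote{This density is classical. The argument given for it
in the arXiv version of \cite{Fon} uses the density of $\GL_g(\ZZ)$ in
$\GL_{g,\CC}$, which fails because of the determinant.}

Our proof keeps the same source of density, the size of the monodromy group,
and proves what it needs of it directly in Section \ref{sec:transv}. The
description by Lie groups, the classification of leaves, the connectedness
lemma and the cocycle are no longer needed.

\subsubsection{}
The ingredients are not new. The map $(\omega,\eta)\mapsto\eta$ appears in
\cite{Fon}, where it serves to compute the tangent bundle of $B_g$. That
monodromy preserves the Zariski closure of a horizontal leaf is a basic
principle of differential Galois theory; see \cite[Section 2.3]{BCFN}, and
\cite{KPS} for a nonlinear setting. Bertrand and Zudilin \cite{BZ} had used
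symplectic monodromy, through Picard-Vessiot theory, to compute the
transcendence degree of the differential field of Siegel modular functions.
Lemma \ref{lem:transitive} is the textbook argument with transvections
\cite[Chapter III]{Art}, and obtaining Zariski-density from transvections is
familiar from Lefschetz pencils \cite[4.4]{Del2}. Formula \eqref{eq:dz} is the
usual way to compute the Gauss-Manin connection; cf.\ \cite[A1.3]{Kat} for
$g=1$.

\subsection*{Terminology and conventions}

Complex varieties are identified with their sets of complex points. We regard
$\omega$, $\eta$ and similar tuples as row vectors. The symmetric matrix
$\EE^{kl}$ has entries $1$ at $(k,l)$ and $(l,k)$, and $0$ elsewhere. We write
$\Sym_g$ for the space of symmetric $g\times g$ matrices, and
$\HH_g\subset\Sym_g(\CC)$ for the Siegel half-space. Numbered references to
\cite{Fon} follow its arXiv version.

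\section{Symplectic transvections}\label{sec:transv}

This section is linear algebra. Let $V$ be a complex vector space with a
symplectic form $(\ ,\ )$ and a symplectic basis
$\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$, so that
$(\alpha_k,\beta_l)=\delta_{kl}$. Let $V_\ZZ$ be the $\ZZ$-span of this basis,
and put
\begin{align*}
\Gamma&=\ker\bigl(\Sp(V_\ZZ)\to\Sp(V_\ZZ/3V_\ZZ)\bigr),\\
I&=\{\eta\in V^n\mid \eta_1,\dots,\eta_n
\text{ are linearly independent and pairwise orthogonal}\}.
\end{align*}
For $v\in V$ and $c\in\CC$, the \emph{transvection}
$t_{v,c}(x)=x+c\,(x,v)\,v$ is symplectic, so it preserves $I$.

\begin{lemma}\label{lem:transitive}
Products of transvections act transitively on $I$.
\end{lemma}

\begin{proof}
Let $\eta,\xi\in I$ agree in their first $k-1$ entries. By induction, it
suffices to move $\eta_k$ to $\xi_k$ while fixing these entries. Let $W$ be the
orthogonal of $\eta_1,\dots,\eta_{k-1}$. It contains $\eta_k$ and $\xi_k$, and
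every $t_{v,c}$ with $v\in W$ fixes the first $k-1$ entries.

If $(\eta_k,\xi_k)\ne0$, take $v=\xi_k-\eta_k$ and $c=(\eta_k,\xi_k)^{-1}$.
Otherwise, note that neither $\eta_k$ nor $\xi_k$ lies in $W^\perp$, which is
the span of $\eta_1,\dots,\eta_{k-1}$. Hence some $w\in W$ is orthogonal to
neither of them. Then $(t_{w,1}\eta_k,\xi_k)=(\eta_k,w)(w,\xi_k)\neq0$, and we
are back in the first case.
\end{proof}

\begin{lemma}\label{lem:orbit}
For every $\eta\in I$, the Zariski closure of $\Gamma\eta$ in $V^n$ contains
$I$.
\end{lemma}

\begin{proof}
The closure $C$ is stable under $\Gamma$, and $t_{v,c}\in\Gamma$ for
$(v,c)\in V_\ZZ\times3\ZZ$. Let $z\in C$, and let $f$ be a polynomial vanishing
on $C$. The polynomial $(v,c)\mapsto f(t_{v,c}z)$ on $V\times\CC$ vanishes on
$V_\ZZ\times3\ZZ$, so it is zero. Thus $C$ is stable under all transvections,
and Lemma \ref{lem:transitive} applies.
\end{proof}

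\section{Flat frames over the Siegel half-space}\label{sec:frames}

We recall the classical uniformization of the moduli of abelian varieties, and
use it to write down local solutions of \eqref{eq:foliation} through every
point of $B_g(\CC)$.

\subsection{Recollections on uniformization}\label{ss:classical}

For $\tau\in\HH_g$, let $X_\tau=\CC^g/(\ZZ^g+\tau\ZZ^g)$, with its usual
principal polarization $\lambda_\tau$. Take $n=g$ in Section \ref{sec:transv},
and identify $V$ with $H^1_{\dR}(X_\tau)=H^1(X_\tau,\CC)$ by letting $\alpha_k$
and $\beta_k$ take the values $a_k$ and $b_k$ on the cycle $a+\tau b$. Then
$\langle\ ,\ \rangle=\frac1{2\pi i}(\ ,\ )$, and $F^1$ is spanned by the
entries of
\begin{equation}\label{eq:dz}
(dz_1,\dots,dz_g)=\alpha+\beta\tau .
\end{equation}
We use two standard facts.

\begin{enumerate}
\item[(U)] Via $\tau\mapsto X_\tau$, the points of $\HH_g$ classify principally
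polarized complex abelian varieties $X$ with a symplectic marking
$H^1(X,\ZZ)\cong V_\ZZ$, and $\Gamma$ acts on $\HH_g$ by composition with the
marking. The quotient $S=\Gamma\backslash\HH_g$ is a smooth algebraic variety,
the fine moduli space of level $3$. Its universal abelian scheme
$\mathcal X\to S$ pulls back to the family $(X_\tau)$
(\cite[Chapter 8]{BL}, \cite[Theorem 7.9]{MFK}).
\item[(GM)] The horizontal sections of the Gauss-Manin connection are the
locally constant classes in singular cohomology \cite[II.6--7]{Del1}.
\end{enumerate}

\subsection{Symplectic-Hodge bases inside a flat bundle}\label{ss:bundle}

Let $M$ be the total space of the algebraic vector bundle
$H^1_{\dR}(\mathcal X/S)^{\oplus g}$. By (U), there is a holomorphic surjection
\[
u:\HH_g\times V^g\longrightarrow M
\]
such that $u(\tau,\cdot)$ is a linear isomorphism onto the fiber of $M$ above
the image of $\tau$, and
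\begin{equation}\label{eq:equiv}
u(\gamma\tau,\gamma\eta)=u(\tau,\eta)\qquad(\gamma\in\Gamma).
\end{equation}

Let $M^\circ\subset M$ be the locally closed subvariety of tuples $\eta$ whose
entries are pairwise orthogonal and span a complement of $F^1$. Note that
$M^\circ\subset u(\HH_g\times I)$. Over $M^\circ$, the symplectic form
identifies $F^1$ with the dual of the span of $\eta$. The dual basis $\omega$
of $\eta$ is therefore the unique way of completing $\eta$ to a
symplectic-Hodge basis. This defines a morphism of varieties
\[
p:M^\circ\longrightarrow B_{g,\CC}.
\]
It is surjective, since every $(X,\lambda)$ admits a marking.

For $\eta\in I$, the set $U_\eta=\{\tau\in\HH_g\mid u(\tau,\eta)\in M^\circ\}$
is open, because transversality is an open condition. Consider the holomorphic
map
\[
\varphi_\eta:U_\eta\longrightarrow B_g(\CC),\qquad
\tau\longmapsto p(u(\tau,\eta)).
\]
It pulls back the second half of the universal basis to the constant classes
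$\eta_1,\dots,\eta_g$. By (GM) and \eqref{eq:foliation}, it is tangent to the
higher Ramanujan foliation.

\section{Zariski-density of the leaves}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:siegel}

\begin{prop}\label{prop:dense}
Let $\eta\in I$, and let $U$ be a non-empty open subset of $U_\eta$. Then
$\varphi_\eta(U)$ is Zariski-dense in $B_{g,\CC}$.
\end{prop}

\begin{proof}
Let $Y\subset B_{g,\CC}$ be a closed subvariety containing $\varphi_\eta(U)$,
and let $Z$ be the Zariski closure of $p^{-1}(Y)$ in $M$. Then
$Z\cap M^\circ=p^{-1}(Y)$.

The set of $\tau\in\HH_g$ such that $u(\tau,\eta)\in Z$ is a closed analytic
subset containing $U$. By the identity theorem, it is all of $\HH_g$. Hence, by
\eqref{eq:equiv},
\[
u(\tau,\gamma\eta)=u(\gamma^{-1}\tau,\eta)\in Z
\qquad\text{for all }\tau\in\HH_g,\ \gamma\in\Gamma .
\]
For fixed $\tau$, the map $u(\tau,\cdot)$ is linear, so the inverse image of
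$Z$ is Zariski-closed in $V^g$. It contains $\Gamma\eta$, hence $I$ by Lemma
\ref{lem:orbit}. Thus $Z\supset M^\circ$, that is, $p^{-1}(Y)=M^\circ$. As $p$
is surjective, $Y=B_{g,\CC}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be a leaf. Write one of its points as $\varphi_\eta(\tau_0)$, with
$\eta\in I$ and $\tau_0\in U_\eta$, and choose a ball $U\subset U_\eta$ around
$\tau_0$. Since $\varphi_\eta$ is tangent to the foliation and $U$ is
connected, $L$ contains $\varphi_\eta(U)$. This set is Zariski-dense by
Proposition \ref{prop:dense}.
\end{proof}

\subsection{The Hilbert-Blumenthal case}\label{ss:hb}

Let $F$ be a totally real field of degree $g$, with ring of integers $R$,
different $D$ and embeddings $\sigma_1,\dots,\sigma_g$. Suppose that a
principally polarized complex abelian variety $X$ of dimension $g$ has an
action of $R$ by Rosati-invariant endomorphisms. Then $H^1_{\dR}(X)$ is the
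orthogonal sum of $g$ symplectic planes. The ring $R$ acts on the $j$th plane
through $\sigma_j$, and each plane meets $F^1$ in a line.

Over $\CC$, the space $B_F$ of \cite{Fon} classifies such varieties together
with a pair $(\omega_j,\eta_j)$ in the $j$th plane for each $j$, where
$\omega_j\in F^1$ and $\langle\omega_j,\eta_j\rangle=1$. (The twist of $\eta$
by $D$ in \cite{Fon} is canonically trivial over $\CC$.) The foliation is again
defined by \eqref{eq:foliation}.

\begin{theorem}\label{thm:hb}
All leaves of the higher Ramanujan foliation on $B_F(\CC)$ are Zariski-dense in
$B_{F,\CC}$.
\end{theorem}

\begin{proof}
Use the tori $\CC^g/(D^{-1}+\tau R)$, for $\tau\in\HH_1^g$. Their first
integral cohomology is the $R$-module $V_\ZZ=\Hom(D^{-1}\oplus R,\ZZ)$, on
which $(\ ,\ )=2\pi i\langle\ ,\ \rangle$ is integral. Write
$V=V_\ZZ\otimes\CC=\bigoplus_jV_j$ for the decomposition into planes. Let
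$\Gamma$ be the group of $R$-linear symplectic automorphisms of $V_\ZZ$
congruent to $1$ modulo $3$. Fact (U) holds for $\HH_1^g$, $R$-linear markings
and this group (\cite[Section 1]{Rap}, \cite[Chapters IX--X]{vdG}).

Let $M$ be the total space of $H^1_{\dR}(\mathcal X/S)$, let $M^\circ$ be the
open subset where no component $\eta_j$ lies in $F^1$, and let
$I=\prod_j(V_j\setminus\{0\})\subset V$. Paragraphs \ref{ss:bundle} and
\ref{ss:siegel} now apply with $V$ in place of $V^g$, provided that the Zariski
closure $C$ of $\Gamma\eta$ contains $I$ for each $\eta\in I$.

To check this, write $(\ ,\ )=\Tr_{F/\QQ}\psi$ on $V_\ZZ$, where $\psi$ is
$R$-bilinear and alternating with values in $D^{-1}$. For $v\in V_\ZZ$ and
$c\in3D$, the map $x\mapsto x+c\,\psi(x,v)\,v$ belongs to $\Gamma$. It acts on
$V_j$ as the transvection $t_{v_j,\sigma_j(c)}$. The image of $V_\ZZ\times3D$
in $V\times\CC^g$ is the $\ZZ$-span of a basis, so it is Zariski-dense. As in
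Lemma \ref{lem:orbit}, it follows that $C$ is stable under
$\prod_jt_{v_j,c_j}$ for all $v_j\in V_j$ and $c_j\in\CC$. Lemma
\ref{lem:transitive}, applied to each plane $V_j$, gives $C\supset I$.
\end{proof}

\section{The solution $\varphi_g$ and its values}\label{sec:periods}

We return to the Siegel case and study the constant frame
$\beta=(\beta_1,\dots,\beta_g)$. Put
$\theta_{kl}=\frac1{2\pi i}\frac{\partial}{\partial\tau_{kl}}$ for $k\le l$.

\subsection{The analytic higher Ramanujan equations}

\begin{theorem}[Fonseca]\label{thm:solution}
The classes $\omega_k=2\pi i\,dz_k$ and $\eta_k=\nabla_{\theta_{kk}}\omega_k$
form a symplectic-Hodge basis of the family $(X_\tau,\lambda_\tau)$. The
corresponding map $\varphi_g:\HH_g\to B_g(\CC)$ sends $\theta_{kl}$ to $v_{kl}$
for all $k\le l$.
\end{theorem}

\begin{proof}
By \eqref{eq:dz}, we have $\omega=2\pi i(\alpha+\beta\tau)$, so (GM) gives
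$\nabla_{\theta_{kl}}\omega=\beta\,\EE^{kl}$. In particular $\eta=\beta$. Hence
$\langle\eta_k,\eta_l\rangle=0$ and $\langle\omega_k,\eta_l\rangle=\delta_{kl}$,
and $\varphi_g=\varphi_\beta$. The image of $\theta_{kl}$ is therefore tangent
to the foliation, so it has the form $\sum_{r\le s}c_{rs}v_{rs}$.
Differentiating $\omega$ along it gives $\EE^{kl}=\sum c_{rs}\EE^{rs}$, so this
image is $v_{kl}$.
\end{proof}

\begin{coro}[Fonseca]
The graph of $\varphi_g$ is Zariski-dense in $\Sym_{g,\CC}\times B_{g,\CC}$.
\end{coro}

\begin{proof}
We argue by periodicity, as in \cite{Fon}. Translating $\tau$ by an element of
$\Sym_g(\ZZ)$ changes neither $(X_\tau,\lambda_\tau)$ nor the classes $dz_k$
and $\beta_k$, so it does not change $\varphi_g(\tau)$. The closure of the
graph thus contains $\Sym_g(\CC)\times\varphi_g(\HH_g)$, which is dense by
Proposition \ref{prop:dense}.
\end{proof}

\subsection{Fields of periods}

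For an abelian variety $X_0$ over $K_0\subset\CC$, let $\mathcal P(X_0/K_0)$ be
the field generated over $K_0$ by the integrals of the classes in
$H^1_{\dR}(X_0/K_0)$ over integral $1$-cycles. Adjoining $\varphi_g(\tau)$ to a
field means adjoining the residue field of this point of $B_g$.

\begin{theorem}[Fonseca {\cite[Theorem 1.8]{Fon}}]\label{thm:periods}
Let $(X_0,\lambda_0)$ be a model of $(X_\tau,\lambda_\tau)$ over
$K_0\subset\CC$. Then $\mathcal P=\mathcal P(X_0/K_0)$ is a finite extension of
$K=K_0(2\pi i,\tau,\varphi_g(\tau))$.
\end{theorem}

In \cite{Fon}, $K_0$ is the field of moduli of $(X_\tau,\lambda_\tau)$. This
field lies in $\QQ(\varphi_g(\tau))$, so that
$K=\QQ(2\pi i,\tau,\varphi_g(\tau))$ in that case. We allow any $K_0$ because a
model over the field of moduli need not exist \cite{Shi}.

\begin{proof}
By the definition of $\mathcal P$, the subspaces
$H^1_{\dR}(X_0/K_0)\otimes_{K_0}\mathcal P$ and $V_\ZZ\otimes\mathcal P$ of $V$
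coincide. The form $\langle\ ,\ \rangle$ and the subspace $F^1$ are defined
over this $\mathcal P$-structure. The first gives $2\pi i\in\mathcal P$, and
the second, by \eqref{eq:dz}, shows that $\tau$ has entries in $\mathcal P$.
The basis $(2\pi i(\alpha+\beta\tau),\beta)$ is thus defined over $\mathcal P$.
Hence $\varphi_g(\tau)\in B_g(\mathcal P)$, and $K\subset\mathcal P$.

Conversely, the fiber of the universal family at $\varphi_g(\tau)\in B_g(K)$ is
a model $X_1$ of $X_\tau$ over $K$ for which this basis is $K$-rational. The
periods of the basis lie in $K$, so $\mathcal P(X_1/K)=K$. Homomorphisms
between abelian varieties over an algebraically closed field do not change
under field extension \cite[Section 20]{Mil}. The isomorphism
$X_{0,\CC}\cong X_\tau\cong X_{1,\CC}$ is therefore defined over a finite
extension $K'$ of $K$, and $\mathcal P\subset K'$.
\end{proof}

\end{document}
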